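\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\kmax}{\widehat\kappa}
\newcommand{\kmin}{\check\kappa}
\newcommand{\tv}[1]{\|#1\|_{TV}}
\newcommand{\nv}[1]{\|#1\|_{V}}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newenvironment{proof}[1]{\par\medskip\noindent\textit{Proof#1.\,}}{\hspace*{\fill}$\Box$\par\medskip}

\title{Sharp perturbation bounds for $V$-geometrically ergodic Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stability theorem of Ferr\'e, Herv\'e and Ledoux for $V$-geometrically ergodic Markov chains is put in an optimal quantitative form. The largest loss in the convergence rate caused by a weak perturbation of size $\Delta$ is shown to be of the order of an explicit power of $\Delta$, except in one critical case where it is of order $\ln|\ln\Delta|/|\ln\Delta|$. The largest displacement of the invariant probability measure is computed asymptotically, with its exact constant, for every such chain which is not uniformly ergodic. In particular it is never $O(\Delta)$ for these chains. A bound $O(\Delta)$ is nevertheless proved when both kernels are reversible. The results are illustrated on an autoregressive model.
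\end{abstract}

\section{Introduction and statements}

Let $P$ be a Markov kernel on a measurable space $(\X,\mathcal X)$, and let $V:\X\to[1,+\infty)$ be measurable. We suppose that $P$ is $V$-geometrically ergodic: it has an invariant probability measure $\pi$ with $\pi(V)<\infty$, and for some $c>0$ and $\kappa\in(0,1)$
\begin{equation}\label{VG}
\forall n\ge0,\ \forall x\in\X,\quad \sup_{|f|\le V}|P^nf(x)-\pi(f)|\le c\,\kappa^n\,V(x).\tag{\textbf{VG}}
\end{equation}
The perturbed kernels $Q$ are subject to the drift inequalities
\begin{equation}\label{D}
Q^NV\le\delta^NV+L,\qquad QV\le A\,V,\tag{D}
\end{equation}
where $N\ge1$, $\delta\in(0,1)$ and $L,A>0$ are fixed and are such that $P$ itself satisfies (\ref{D}).\footnote{When $N=1$ we take $A=\delta+L$, so that the second inequality is redundant. When $N>1$ it is left implicit in \cite{FHL}; it is necessary for a bound on the iterates which is uniform in $Q$ and in $n\geq 1$.} For $\Delta\in(0,1)$, let $\cQ(\Delta)$ be the set of the Markov kernels $Q$ satisfying (\ref{D}) and
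\[
\|Q-P\|_{0,1}:=\sup_{|f|\le1}\ \sup_{x\in\X}\frac{|Qf(x)-Pf(x)|}{V(x)}\le\Delta .
\]
Two questions arise when $\Delta$ is small and $Q$ ranges over $\cQ(\Delta)$.
{\it\begin{enumerate}[(I)]
\item How slowly can $Q^n$ converge to its invariant probability measure $\pi_Q$?
\item How far can $\pi_Q$ be from $\pi$?
\end{enumerate}}

The classical theory \cite{Kar} requires $Q-P$ to be small on all the functions $|f|\le V$. The rate and the invariant measure then obey linear bounds (see also \cite{CDJT}), but this requirement already fails for autoregressive models. After the work of Shardlow and Stuart \cite{SS}, the norm $\|\cdot\|_{0,1}$ was handled by Ferr\'e, Herv\'e and Ledoux with the help of the Keller--Liverani theorem \cite{KL}. They proved in \cite[Th.~1]{FHL} that each fixed rate $r>\max(\kappa,\delta)$ is valid for $Q$ when $\Delta$ is small enough, and that $\pi_Q\to\pi$ in total variation, with a H\"older estimate.

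Both conclusions have since been quantified. Concerning {\it(I)}, Herv\'e and Ledoux \cite[Th.~3.1]{HL14} give, for finite-rank approximations, an explicit size of $\Delta$ under which a rate $r$ is valid. For $\kappa\le\delta$ this size is at most $\exp(-\mathrm{const}/(r-\delta)^2)$, which leads at best to $r-\delta$ of order $|\ln\Delta|^{-1/2}$. Concerning {\it(II)}, the argument of \cite[Prop.~2.1]{HL14} gives for $N=1$
\begin{equation}\label{HL}
\tv{\pi_Q-\pi}\le\frac{L}{1-\delta}\bigg(\frac{2c}{\kappa}+\Big(1+\frac L{1-\delta}\Big)\frac{\ln\Delta}{\ln\kappa}\bigg)\Delta .
\end{equation}
Bounds of the same order $\Delta|\ln\Delta|$, valid also at finite times, are due to Rudolf and Schweizer \cite[Th.~3.2]{RS} and are refined in \cite{MRS}. The logarithm is not needed for uniformly ergodic chains \cite{Mit}. For piecewise expanding maps the same modulus goes back to Keller \cite{Kel}, and Lipschitz continuity is known to fail \cite{Bal}. We are not aware of matching lower bounds for {\it(I)} or {\it(II)} in the present setting.

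The purpose of this paper is to answer both questions with upper and lower bounds that match. For {\it(II)}, and for {\it(I)} when $\kappa<\delta$, this is done for each individual kernel $P$, in terms of its hitting times.

\paragraph{Notations.} For a signed measure $\mu$ we set $\tv\mu:=|\mu|(\X)$ and $\nv\mu:=|\mu|(V)$. We say that $\mu$ is centered if $\mu(\X)=0$ and $\nv\mu<\infty$. The Dirac mass at $x$ is $\varepsilon_x$. For a signed kernel $S$ we write $\|S\|_1:=\sup_x\nv{S(x,\cdot)}/V(x)$, as in \cite{FHL}. With $\Pi f:=\pi(f)1_\X$ and $\Pi_Qf:=\pi_Q(f)1_\X$, the convergence rate of $Q$ is $\rho(Q):=\lim_n\|Q^n-\Pi_Q\|_1^{1/n}$. Questions {\it(I)} and {\it(II)} concern
\[
\overline\rho(\Delta):=\sup_{Q\in\cQ(\Delta)}\rho(Q),\qquad \omega(\Delta):=\sup_{Q\in\cQ(\Delta)}\tv{\pi_Q-\pi}.
\]
We put $\kmax:=\max(\kappa,\delta)$ and $\kmin:=\min(\kappa,\delta)$. The letter $K$ denotes a positive constant which may change from line to line and never depends on $\Delta,Q,n,r,t,x$. The relation $u\asymp v$ means that $v/K\le u\le Kv$.

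\begin{theo}\label{th-rate}
There exists $K_0$, depending only on $(c,\kappa,N,\delta,L,A)$, with the following property. Let $\Delta\in(0,1)$ and $r\in(\kmax,1)$ satisfy
\begin{equation}\label{threshold}
(1-r)(r-\kmax)\ \ge\ K_0\,\Delta^{1-\ln r/\ln\kmin}.
\end{equation}
Then every $Q\in\cQ(\Delta)$ has a unique invariant probability measure $\pi_Q$, we have $\pi_Q(V)\le L/(1-\delta^N)$, and
\[
\forall n\ge0,\quad\|Q^n-\Pi_Q\|_1\le\frac{K_0}{r-\kmin}\,r^n .
\]
\end{theo}

Fixing $r$ and letting $\Delta\to0$ gives the first assertion of \cite[Th.~1]{FHL}. Here $r$ may also tend to $\kmax$ with $\Delta$, and (\ref{threshold}) lets it do so at the best possible speed.

\begin{cor}\label{cor}
The following assertions hold for all small $\Delta$.
\begin{enumerate}
\item If $\kappa\ne\delta$, set $\eta:=1-\ln\kmax/\ln\kmin\in(0,1)$. Then $\|Q^n-\Pi_Q\|_1\le K(\kmax+K\Delta^\eta)^n$ for all $n\geq0$ and $Q\in\cQ(\Delta)$. In particular
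\begin{equation}\label{power}
\overline\rho(\Delta)\le\kmax+K\Delta^\eta .
\end{equation}
\item If $\kappa=\delta$, set $\ell:=\ln\Delta/\ln\delta$. Then
\begin{equation}\label{critical}
\overline\rho(\Delta)\le\delta\Big(1+\frac{\ln\ell-\ln\ln\ell+K}{\ell}\Big).
\end{equation}
\item These bounds are optimal for every $(\kappa,\delta)\in(0,1)^2$. Namely there exist $P$, $V$ and $L$, with $\X=\N$, $N=1$ and $c=2$, for which the reverse of (\ref{power}) holds with $1/K$ in place of $K$ if $\kappa\neq\delta$, and the reverse of (\ref{critical}) holds with $-K$ in place of $K$ if $\kappa=\delta$.
\end{enumerate}
\end{cor}

When $\kappa>\delta$, the number $\eta$ is the supremum of the H\"older exponents provided by \cite{KL} around an isolated eigenvalue of modulus $\kappa$. When $\kappa<\delta$, the same formula holds with $\kappa$ and $\delta$ exchanged.

To obtain statements which are sharp for a given $P$, let $(X_n)_{n\geq0}$ be the Markov chain with kernel $P$, and let $\tau_t:=\inf\{n\ge0:V(X_n)\le t\}$. Fix any $R\ge2L\delta^{1-N}/(1-\delta)$, write $\tau:=\tau_R$, and define for $t\ge R$
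\[
T(t):=\sup_{V(x)\le t}\E_x[\tau],\qquad M(t):=\sup_{V(x)\le t}\E_x[\delta^{-\tau}].
\]

\begin{theo}\label{th-each}
Assume that $N=1$, that $\kappa<\delta$, and that $PV\le\delta_0V+L_0$ for some $\delta_0\in(0,\delta)$ and $L_0\in(0,L)$. Take $R>L_0/(\delta-\delta_0)$. Then $\overline\rho(\Delta)\le\delta+K\Delta M(1/\Delta)$ for all small $\Delta$. If moreover there is $\lambda>1$ such that $V$ takes a value in $[t,\lambda t]$ for every large $t$, then
\[
\overline\rho(\Delta)-\delta\ \asymp\ \Delta\,M(1/\Delta)\qquad(\Delta\to0).
\]
\end{theo}

\begin{rem}
When $\rho(P)\ge\delta$, we prove optimality only over the class of kernels with given $(\kappa,\delta)$, as in Corollary~\ref{cor}. We do not determine the order of $\overline\rho(\Delta)-\rho(P)$ for each $P$ in that case.
\end{rem}

The answer to {\it(II)} requires no relation between $\kappa$ and $\delta$, and no condition on $N$ or on the range of $V$. Recall that $P$ is uniformly ergodic if $\sup_x\tv{P^n(x,\cdot)-\pi}\to0$.

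\begin{theo}\label{th-inv}
\begin{enumerate}
\item We have $T(t)\le\ln t/\ln(1/\kmin)+K$, and $T$ is bounded if and only if $P$ is uniformly ergodic. For all small $\Delta$,
\begin{equation}\label{upper}
\omega(\Delta)\le\pi(V)\,\Delta\,T(1/\Delta)+K\Delta\ln\big(2+T(1/\Delta)\big).
\end{equation}
\item Assume that $P$ is not uniformly ergodic, and that it satisfies {\em(\ref{D})} with some $L_0<L$ and $A_0<A$ in place of $L$ and $A$. Then
\begin{equation}\label{exact}
\lim_{\Delta\to0}\ \frac{\omega(\Delta)}{\Delta\,T(1/\Delta)}=\pi(V).
\end{equation}
\end{enumerate}
\end{theo}

The condition on $L_0,A_0$ only leaves some room for perturbing $P$, and it holds after any increase of $L$ and $A$. Under this condition, $\omega(\Delta)=O(\Delta)$ if and only if $P$ is uniformly ergodic. Note also that (\ref{upper}) replaces the coefficient of $\Delta|\ln\Delta|$ in (\ref{HL}) with $\pi(V)/\ln(1/\kmin)$. By (\ref{exact}), this value is attained by the kernels constructed for Corollary~\ref{cor}. For finite chains, the link between sensitivity and mean hitting times is classical \cite{CM,KNS}.

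\begin{ex}[AR process]\label{AR}
As in \cite[Ex.~1]{FHL}, let $X_n=\alpha X_{n-1}+\vartheta_n$ on $\X=\R$, where $0<|\alpha|<1$ and the $\vartheta_n$ are i.i.d., integrable, with a Lebesgue density. Let $V(x):=1+|x|$. Then {\em(\ref{VG})} holds with any $\kappa\in(|\alpha|,1)$, see \cite[Rem.~1]{FHL}, and $PV\le|\alpha|V+L_0$ with $L_0:=1+\E|\vartheta_1|$. Take $N=1$, $\delta\in(|\alpha|,1)$ and $L>L_0$.

Let $B\ge2R$. For $|x|\geq B$, let $n$ be the largest integer such that $|\alpha|^n|x|\ge B$. Since $\E_x|X_j-\alpha^jx|\le K$, Markov's inequality gives
\[
\PP_x(\tau\le n)\le\sum_{j=0}^n\PP_x\big(|X_j-\alpha^jx|\ge|\alpha|^j|x|/2\big)\le K/B,
\]
with $K$ independent of $B$. In the other direction, $\E_y[\tau]$ and $\E_y[\delta^{-\tau}]$ are at most $KV(y)$, see (\ref{phi}) and (\ref{h}) below, and $P^nV(x)\le KB$. The Markov property at time $n$ then gives $\E_x[\tau]\le n+KB$ and $\E_x[\delta^{-\tau}]\le KB\delta^{-n}$. As $B$ may be arbitrarily large, we get $T(t)\sim\ln t/\ln(1/|\alpha|)$ and $M(t)\asymp t^{\ln\delta/\ln|\alpha|}$. Hence, the suprema being over all of $\cQ(\Delta)$,
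\[
\overline\rho(\Delta)-\delta\asymp\Delta^{1-\ln\delta/\ln|\alpha|},\qquad
\omega(\Delta)\sim\frac{1+\int|x|\,\pi(dx)}{\ln(1/|\alpha|)}\ \Delta\,|\ln\Delta| .
\]
\end{ex}

Finally we show that the factor $T(1/\Delta)$ disappears for reversible perturbations, such as a Metropolis--Hastings kernel run on an approximate target. Recall that $Q$ is reversible with respect to $\pi_Q$ if the measure $\pi_Q(dx)Q(x,dy)$ is symmetric. Condition (\ref{D}) is not needed here.

\begin{pro}\label{rev}
Assume {\em(\ref{VG})} and that $P$ is reversible with respect to $\pi$. Let $Q$ be reversible with respect to a probability measure $\pi_Q$ such that $\pi_Q(V)<\infty$. Then
\[
\tv{\pi_Q-\pi}\le\frac{2\,\pi_Q(V)}{1-\kappa}\,\|Q-P\|_{0,1}.
\]
\end{pro}

The linear bounds of \cite{NR,CDJT} for reversible $P$ are expressed in terms of the operator norm of $Q-P$ on $\mathbb L^2(\pi)$, which is not controlled by $\|Q-P\|_{0,1}$. Example~\ref{AR} with Gaussian noise shows that the reversibility of $P$ alone does not suffice in Proposition~\ref{rev}.

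\section{Proofs}

Reading (\ref{D}) as a Doeblin--Fortet inequality for measures is the idea of \cite{FHL}. Instead of applying \cite{KL}, we combine this inequality with a recursion in time for the weak norm. A related elementary approach to transfer operators appears in \cite{GNS}. The exponent in (\ref{threshold}) comes from Lemma~\ref{lem-rec}.

\begin{proof}{ of Theorem~\ref{th-rate}}
In this proof, constants depend only on $(c,\kappa,N,\delta,L,A)$. Set $a:=\sum_{j=0}^{N-1}(A/\delta)^j$ and $b:=L\delta^{1-N}$. If $Q$ satisfies (\ref{D}), then $W_Q:=\sum_{j=0}^{N-1}\delta^{-j}Q^jV$ satisfies
\begin{equation}\label{W}
V\le W_Q\le aV,\qquad QW_Q=\delta\big(W_Q-V+\delta^{-N}Q^NV\big)\le\delta W_Q+b .
\end{equation}
Thus $|\mu Q|(W_Q)\le\delta|\mu|(W_Q)+b\tv\mu$ for any signed measure $\mu$. By induction,
\begin{equation}\label{DF}
\nv{\mu Q^n}\le a\delta^n\nv\mu+b\sum_{j=0}^{n-1}\delta^{n-1-j}\tv{\mu Q^j}\le a\delta^n\nv\mu+\frac b{1-\delta}\tv\mu .
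\end{equation}
This applies in particular to $Q=P$.

Now fix $Q\in\cQ(\Delta)$ and a centered $\mu$ with $\nv\mu\le1$. Put $v_n:=\nv{\mu Q^n}$, $w_n:=\tv{\mu Q^n}$ and $\sigma_n:=\mu Q^n(Q-P)$. The measures $\mu Q^n$ and $\sigma_n$ are centered, and
\begin{equation}\label{sigma}
\tv{\sigma_n}\le\Delta v_n,\qquad\nv{\sigma_n}\le2Av_n .
\end{equation}
For $0\le l\le n$ we have the telescopic identity
\begin{equation}\label{tele}
\mu Q^n=\mu Q^{n-l}P^l+\sum_{i=1}^l\sigma_{n-i}P^{i-1}.
\end{equation}

\begin{lem}\label{lem-rec}
There exist $e_i\ge0$ such that $w_n\le c\kappa^n+\sum_{i=1}^ne_iv_{n-i}$ for all $n\ge0$, and such that $E:=\sum_{i\ge1}e_ir^{-i}$ satisfies, for every $r\in(\kmax,1)$,
\[
\frac E{r-\delta}\le\frac{K\,\Delta^{1-\ln r/\ln\kmin}}{(1-r)(r-\kmax)} .
\]
\end{lem}

We first finish the proof using this lemma. If $K_0$ is large enough, (\ref{threshold}) gives $bE/(r-\delta)\le1/2$. Let $m_n:=\max_{j\le n}r^{-j}v_j$, which is finite. For $j\le n$ we have $w_j\le c\kappa^j+Em_nr^j$. Moreover
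\[
\sum_{j=0}^{n-1}\delta^{n-1-j}r^j\le\frac{r^n}{r-\delta},\qquad
\sum_{j=0}^{n-1}\delta^{n-1-j}\kappa^j=\sum_{j=0}^{n-1}\kmin^{\,n-1-j}\,\kmax^{\,j}\le\frac{r^n}{r-\kmin}.
\]
So (\ref{DF}) yields $r^{-n}v_n\le a+bc/(r-\kmin)+m_n/2$. Since $(m_n)$ is nondecreasing, the left-hand side may be replaced with $m_n$. By homogeneity, every centered $\mu$ therefore satisfies
\begin{equation}\label{contract}
\nv{\mu Q^n}\le\frac{2(a+bc)}{r-\kmin}\,r^n\,\nv\mu .
\end{equation}
Taking $\mu=\varepsilon_{x_0}Q-\varepsilon_{x_0}$ for some $x_0$ shows that $(\varepsilon_{x_0}Q^n)_n$ is a Cauchy sequence for the complete norm $\nv\cdot$. Its limit $\pi_Q$ is an invariant probability measure with $\pi_Q(V)<\infty$, and integrating (\ref{D}) gives $\pi_Q(V)\le L/(1-\delta^N)$. Taking $\mu=\varepsilon_x-\pi_Q$ in (\ref{contract}) gives the bound on $\|Q^n-\Pi_Q\|_1$. Uniqueness follows by dominated convergence.
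\end{proof}

\begin{proof}{ of Lemma~\ref{lem-rec}}
Let $k:=\lceil\ln\Delta/\ln\kmin\rceil$, so that $\kmin^k\le\Delta$ and $\Delta r^{-k}\le\kmax^{-1}\Delta^{1-\ln r/\ln\kmin}$. By (\ref{VG}), a centered $\nu$ satisfies $\tv{\nu P^j}\le\min(\tv\nu,c\kappa^j\nv\nu)$.

Suppose first that $\kappa\le\delta$, and use (\ref{tele}) with $l=\min(n,k)$. The total variation of the first term is at most $c\kappa^n$ if $n\le k$, and at most $c\kappa^kv_{n-k}\le c\Delta v_{n-k}$ if $n>k$. By (\ref{sigma}) we may take $e_i:=(1+c)\Delta$ for $i\le k$ and $e_i:=0$ for $i>k$. Then $E\le(1+c)\Delta r^{-k}/(1-r)$, and $r-\delta=r-\kmax$.

Suppose next that $\kappa>\delta$, and use (\ref{tele}) with $l=n$. From (\ref{DF}) for $P$, (\ref{sigma}) and $\delta^k\le\Delta$, we get $\nv{\sigma_jP^k}\le K\Delta v_j$. So we may take $e_i:=\Delta$ for $i\le k$ and $e_i:=cK\Delta\kappa^{i-1-k}$ for $i>k$. Then
\[
E\le\Delta r^{-k}\Big(\frac1{1-r}+\frac{cK}{r-\kappa}\Big),
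\]
and we conclude with $r-\delta\ge\kappa-\delta$.
\end{proof}

The lower bounds on $\overline\rho$ rest on the following observation. If $Qf=zf$ with $z\in(0,1)$, $f\neq0$ and $f/V$ bounded, then $\pi_Q(f)=0$. Hence $(Q^n-\Pi_Q)f=z^nf$, and $\rho(Q)\ge z$.

\begin{proof}{ of Corollary~\ref{cor}}
If $\kappa\neq\delta$, then $\Delta^{1-\ln r/\ln\kmin}\le\Delta^\eta$ for $r>\kmax$. Thus $r:=\kmax+2K_0\Delta^\eta/(1-\kmax)$ satisfies (\ref{threshold}) for small $\Delta$, and $r-\kmin\ge|\kappa-\delta|$. This proves Assertion~1.

If $\kappa=\delta$, write $r=\delta e^u$. Then $r-\delta\ge\delta u$ and $\Delta^{1-\ln r/\ln\delta}=e^{-\ell u}$. For $u:=(\ln\ell-\ln\ln\ell+K)/\ell$ we have $ue^{\ell u}\to e^K$ as $\ell\to\infty$. So (\ref{threshold}) holds for small $\Delta$ if $K$ is large. Since $u^2=o(1/\ell)$, Assertion~2 follows.

For Assertion~3, let $V(j):=\kmin^{-j}$ on $\N=\{0,1,\dots\}$, and
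\[
P(0,0):=1,\qquad P(1,1):=\kappa,\quad P(1,0):=1-\kappa,\qquad P(j,j-1):=1\quad(j\ge2).
\]
The function $V':=V1_{\{j\geq1\}}$ satisfies $PV'\le\kappa V'$. Hence (\ref{VG}) holds with $\pi=\varepsilon_0$ and $c=2$. Also $PV\le\kmin V+1/\kmin$. Take $L:=1+1/\kmin$.

If $\kappa<\delta$, then $\E_j[\delta^{-\tau}]\asymp\delta^{-j}=V(j)^{1-\eta}$. The claim follows from Theorem~\ref{th-each}, whose proof does not use the corollary.

If $\kappa\ge\delta$, let $n$ be the least integer such that $2\delta^n\le\Delta$. For small $\Delta$, define $Q$ by changing two entries of $P$: $Q(1,n):=\delta^n$ and $Q(1,0):=1-\kappa-\delta^n$. Then $QV\le PV+1$, so that $Q\in\cQ(\Delta)$. Let $z\in(\kappa,1)$ be the solution of
\[
z^{n-1}(z-\kappa)=\delta^n .
\]
The function $f(j):=z^{1-j}1_{\{j\ge1\}}$ satisfies $0\le f\le V$ and $Qf=zf$. Thus $\rho(Q)\ge z$. If $\kappa>\delta$, then $z-\kappa\le\delta(\delta/\kappa)^{n-1}$, so $(z/\kappa)^n\to1$ and $z-\kappa\asymp(\delta/\kappa)^n\asymp\Delta^\eta$. If $\kappa=\delta$, write $z=\delta e^u$. The equation becomes $e^{nu}(1-e^{-u})=1$. Hence $u\to0$ and $nu\,e^{nu}\sim n$, which gives $nu=\ln n-\ln\ln n+o(1)$. We conclude with $n=\ell+O(1)$.
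\end{proof}

\begin{proof}{ of Theorem~\ref{th-each}}
Set $\varphi(x):=\E_x[\delta^{-\tau}]$, $\delta_1:=\delta_0+L_0/R<\delta$ and $\beta:=\ln\delta/\ln\delta_1\in(0,1)$. We have $PV\le\delta_1V$ on $\{V>R\}$. For $t\ge R$ this gives $\PP_x(\tau_t>n)\le\min(1,\delta_1^nV(x)/t)$. Summing against $\delta^{-n}$, we obtain $\E_x[\delta^{-\tau_t}]\le K\max(1,V(x)/t)^\beta$. By the strong Markov property at $\tau_t$,
\begin{equation}\label{phi}
\varphi\le K\,M(t)\,\max(1,V/t)^\beta,\qquad\text{and in particular}\quad\varphi\le KV^\beta,
\end{equation}
because $M(R)=1$. Consequently
\begin{equation}\label{M}
M(t)\le Kt^\beta,\qquad M(st)\ge s^\beta M(t)/K\quad\text{for } R/t\le s\le1 .
\end{equation}

\smallskip\noindent{\it Upper bound.} The strong Markov property at $\tau$ and (\ref{VG}) give
\begin{equation}\label{split}
\tv{P^n(x,\cdot)-\pi}\le2\,\PP_x(\tau>n)+cR\,\E_x\big[\kappa^{n-\tau}1_{\{\tau\le n\}}\big].
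\end{equation}
Since $\kappa<\delta$, it follows that $\sum_n\delta^{-n}\tv{P^n(x,\cdot)-\pi}\le K\varphi(x)$. Keep the notations $\mu,v_n,w_n,\sigma_n$ of the proof of Theorem~\ref{th-rate}, and set $D:=\Delta M(1/\Delta)$, which tends to $0$ with $\Delta$. As $\sigma_j$ is centered, (\ref{phi}) with $t=1/\Delta$ and (\ref{sigma}) give
\[
\sum_{n\ge0}\delta^{-n}\tv{\sigma_jP^n}\le K|\sigma_j|(\varphi)\le KM(1/\Delta)\big(\tv{\sigma_j}+\Delta\nv{\sigma_j}\big)\le KDv_j .
\]
For $r\in(\delta,1)$ and $m\ge0$, let $\mathcal V:=\sum_{n=0}^mr^{-n}v_n$ and $\mathcal W:=\sum_{n=0}^mr^{-n}w_n$. By (\ref{tele}) with $l=n$, and by (\ref{DF}) with $a=1$ and $b=L$, there is a constant $K_1$ such that
\[
\mathcal W\le K_1+K_1D\,\mathcal V,\qquad\mathcal V\le\frac{1+L\mathcal W}{r-\delta}.
\]
Choose $r:=\delta+2K_1LD$. Then $\mathcal W\le2K_1+1/L$ for all $m$, and (\ref{DF}) gives $v_n\le Kr^n$. Hence $\|Q^n-\Pi_Q\|_1\le Kr^n$ for all $Q\in\cQ(\Delta)$.

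\smallskip\noindent{\it Lower bound.} We first choose a function, and then construct a kernel of which it is an eigenfunction. For small $\Delta$, pick $y\in\X$ such that $t:=V(y)$ satisfies
\[
4(1+L)/\Delta\le t\le4\lambda(1+L)/\Delta .
\]
We may assume that $t>R$ and $\delta t+L<t$. Let $S:=\{V<t\}$, $\zeta:=\inf\{n\ge0:X_n\notin S\}$, and
\[
\psi(x):=\E_x\big[\delta^{-\tau}1_{\{\tau<\zeta\}}\big].
\]
Then $0\le\psi\le KV$, $\psi=0$ outside $S$, and $P\psi=\delta\psi$ on $\{R<V<t\}$. Therefore $|P\psi-\delta\psi|\le K$ on $S$. By (\ref{phi}), and since $\delta^{-(n\wedge\tau)}V(X_{n\wedge\tau})$ is a supermartingale,
\[
\varphi(x)-\psi(x)=\E_x\big[\delta^{-\zeta}\varphi(X_\zeta)1_{\{\zeta<\tau\}}\big]\le\frac{KM(t)}t\,\E_x\big[\delta^{-\zeta}V(X_\zeta)1_{\{\zeta<\tau\}}\big]\le\frac{KM(t)}t\,V(x).
\]
Taking the supremum over $\{V\le st\}$ and using (\ref{M}), we get $\sup\psi\ge(s^\beta/K-Ks)M(t)$, with $K$ independent of $s$. Since $\beta<1$, a small fixed $s$ gives $\sup\psi\ge M(t)/K$ for large $t$. Choose $x_*\in S$ such that $\theta:=\psi(x_*)\ge\sqrt\delta\,\sup\psi$. Then $\theta\asymp M(t)$.

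Let $p(x):=x$ for $x\in S$ and $p(x):=x_*$ otherwise. Set $U:=\min(V,t)$ and $g:=\psi\circ p$. Note that $V\circ p\le U$, $g(y)=\theta$ and $\delta g\le\sqrt\delta\,\theta$. For measurable $u:\X\to[0,1]$, define the Markov kernels
\[
Q_0(x,\cdot):=P(p(x),\cdot\cap S)+P(p(x),S^c)\,\varepsilon_y,\qquad
Q_u(x,\cdot):=(1-u(x))\,Q_0(x,\cdot)+u(x)\,\varepsilon_y .
\]
We have $Q_uV=Q_uU$ and $Q_0U=(PU)\circ p\le\delta_0U+L_0$. Put
\[
\bar u:=\frac{\delta U+L-Q_0U}{t-Q_0U}.
\]
Then $Q_{\bar u}U=\delta U+L$, and $(\delta-\delta_0)U/t\le\bar u\le(\delta U+L)/t<1$.

Let us check that $Q_u\in\cQ(\Delta)$ whenever $0\le u\le\bar u$. First $Q_uV\le\delta V+L$. Next, for $x\in S$,
\[
\tv{Q_u(x,\cdot)-P(x,\cdot)}\le2\bar u(x)+2P(x,S^c)\le4(1+L)V(x)/t\le\Delta V(x),
\]
while $\Delta V(x)\ge2$ for $x\notin S$.

Now $Q_0g(x)=P\psi(p(x))+\theta P(p(x),S^c)$, where $\theta\le Kt$ and $P(p(x),S^c)\le(1+L)U(x)/t$. So there is a constant $K_2$ such that
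\[
\delta g-K_2\le Q_0g\le\delta g+K_2U,\qquad g\le K_2U .
\]
Let $\gamma:=\min(\delta-\delta_0,L-L_0)/K_2$ and $f:=U+\gamma g$, so that $U\le f\le2U$. On the one hand,
\[
Q_0f\le\delta_0U+L_0+\gamma\delta g+\gamma K_2U\le\delta f+L_0 .
\]
On the other hand,
\[
Q_{\bar u}f\ge\delta U+L+\gamma\big(\delta g-K_2+\bar u\,(\theta-\delta g)\big)\ge\delta f+L_0+\gamma(1-\sqrt\delta)(\delta-\delta_0)\,\theta\,U/t .
\]
With $z:=\delta+\gamma(1-\sqrt\delta)(\delta-\delta_0)\theta/(2t)$, we have thus obtained $Q_0f<zf+L_0\le Q_{\bar u}f$ on $\X$. Since $Q_uf(x)$ is an affine function of $u(x)$, the choice
\[
u:=\bar u\ \frac{zf+L_0-Q_0f}{Q_{\bar u}f-Q_0f}\in[0,\bar u]
\]
gives $Q_uf=zf+L_0$. By (\ref{M}), $z\to\delta$ as $\Delta\to0$. For small $\Delta$, the bounded function $F:=f-L_0/(1-z)$ then satisfies $Q_uF=zF$ and $F(y)>0$. Therefore $\overline\rho(\Delta)-\delta\ge z-\delta\ge M(t)/(Kt)\ge\Delta M(1/\Delta)/K$.
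\end{proof}

The next proof uses the classical perturbation formula based on the potential kernel \cite{Sch}, and the representation of solutions of Poisson's equation by hitting times \cite{GM}. See \cite{HL23} for other perturbation bounds derived from Poisson's equation.

\begin{proof}{ of Theorem~\ref{th-inv}}
Set $h(x):=\E_x[\tau]$. Let $t\ge R$, and recall that $R\ge2b/(1-\delta)$. By (\ref{W}) we have $PW_P\le W_P-(1-\delta)t/2$ on $\{V>t\}$. Optional stopping gives $\E_x[\tau_t]\le KV(x)/t$, and the strong Markov property gives
\begin{equation}\label{h}
h\le T(t)+KV/t,\qquad\text{and in particular}\quad h\le KV .
\end{equation}
From (\ref{VG}) and (\ref{DF}) we have $P^nV\le K(\kmin^nV+1)$. Thus $h\le n+P^nh\le n+K(\kmin^nV+1)$. The choice $n=\lceil\ln t/\ln(1/\kmin)\rceil$ gives the bound on $T(t)$.

If $T$ is bounded, then $\sup_x\PP_x(\tau>n)\to0$, and $P$ is uniformly ergodic by (\ref{split}), which only uses (\ref{VG}). Conversely, $\pi(V)\le b/(1-\delta)$ gives $\pi(V\le R)\ge1/2$. So uniform ergodicity provides $n$ such that $\inf_xP^n(x,\{V\le R\})\ge1/4$, and then $h\le4n$.

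Let $G:=\sum_{n\ge0}(P^n-\Pi)$. This series converges for $\|\cdot\|_1$, and $(I-P)G=I-\Pi$. Let $f$ be real with $|f|\le1$. Splitting each $P^nf(x)-\pi(f)$ according to the value of $\tau_t$, we obtain
\begin{equation}\label{G}
Gf(x)=\E_x\Big[\sum_{n<\tau_t}\big(f(X_n)-\pi(f)\big)\Big]+\E_x\big[Gf(X_{\tau_t})\big],\qquad|Gf(X_{\tau_t})|\le\frac{ct}{1-\kappa}.
\end{equation}
All the sums converge absolutely by (\ref{VG}) and $\E_x[\tau_t]<\infty$. With $t=R$, this gives
\[
-(1+\pi(f))\,h-K\le Gf\le(1-\pi(f))\,h+K .
\]
If $\sigma$ is centered, then its positive and negative parts both have mass $\tv\sigma/2$. By (\ref{h}), $\sigma^\pm(h)\le T(t)\tv\sigma/2+K\nv\sigma/t$. Since the nonnegative numbers $1\pm\pi(f)$ add up to $2$, we get for all $t\geq R$
\begin{equation}\label{sigmaG}
\tv{\sigma G}\le\big(T(t)+K\big)\tv\sigma+K\nv\sigma/t .
\end{equation}

\smallskip\noindent{\it Upper bound.} Let $r_0:=(1+\kmax)/2$, and let $\Delta\leq 1/R$ be so small that (\ref{threshold}) holds for $r_0$. For $Q\in\cQ(\Delta)$ and $k\ge1$, write
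\[
\pi_Q-\pi=\sum_{j=0}^{k-1}\pi(Q-P)Q^j+\nu,\qquad\nu:=\pi_Q-\pi Q^k .
\]
The sum has total variation at most $k\Delta\pi(V)$, and $\nv\nu\le Kr_0^k$ by Theorem~\ref{th-rate}. As $\nu$ is centered, we have $\nu=\sigma G$ with
\[
\sigma:=\nu(I-P)=\nu(I-Q)+\nu(Q-P)=\pi(Q-P)Q^k+\nu(Q-P).
\]
The first expression gives $\nv\sigma\le K$, and the last one gives $\tv\sigma\le\Delta(\pi(V)+Kr_0^k)$. By (\ref{sigmaG}) with $t=1/\Delta$,
\[
\tv{\pi_Q-\pi}\le\Delta\Big(k\,\pi(V)+\big(T(1/\Delta)+K\big)\big(\pi(V)+Kr_0^k\big)+K\Big).
\]
Taking $k=\lceil\ln(2+T(1/\Delta))/\ln(1/r_0)\rceil$ proves (\ref{upper}). In particular $\omega(\Delta)\to0$.

\smallskip\noindent{\it Lower bound.} Under the assumptions of Assertion~2, $T(t)\to\infty$. Fix $s\in(0,1)$ such that $s\le A-A_0$ and $s\sum_{j<N}A^j\le L-L_0$. Fix also $R'\ge R$, and set $C:=\{V\le R'\}$. Below $\Delta\to0$, and the terms $O(\cdot)$ and $o(\cdot)$ may depend on $s$ and $R'$.

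Let $t:=s/(R'\Delta)$. By (\ref{h}), $T(t)=T(1/\Delta)+O(1)$. So we can choose $y$ such that $V(y)\le t$ and $h(y)=T(1/\Delta)+O(1)$. Define
\[
u:=\frac\Delta2\,V1_C,\qquad Q(x,\cdot):=(1-u(x))\,P(x,\cdot)+u(x)\,\varepsilon_y .
\]
For small $\Delta$ this is a Markov kernel, and $\|Q-P\|_{0,1}\le\Delta$. Since $u\,V(y)\le s$, we have $QP^jV\le P^{j+1}V+sA^j$. By induction $Q^nV\le P^nV+s\sum_{j<n}A^j$. Hence $Q\in\cQ(\Delta)$.

Let $f:=1_{\X}-2\cdot1_C$ and $g:=Gf$. Outside $C$ we have $f-\pi(f)=2\pi(C)$. Moreover $0\le h(y)-\E_y[\tau_{R'}]\le T(R')$. Applying (\ref{G}) at the level $R'$, we obtain
\[
g(y)=2\pi(C)\,T(1/\Delta)+O(1).
\]
Next $|Pg|\le KV$, so that $u\,Pg=O(\Delta)$ uniformly on $\X$. Since $V1_C$ is bounded and $\omega(\Delta)\to0$, we also have $\pi_Q(u)=\frac\Delta2(\pi(V1_C)+o(1))$. Therefore
\begin{align*}
\pi_Q(f)-\pi(f)&=\pi_Q(I-P)g=\pi_Q(Q-P)g=\pi_Q(u)\,g(y)-\pi_Q(u\,Pg)\\
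&=\big(\pi(C)\,\pi(V1_C)+o(1)\big)\,\Delta\,T(1/\Delta).
\end{align*}
So the lower limit of the ratio in (\ref{exact}) is at least $\pi(C)\pi(V1_C)$. Letting $R'\to\infty$ and using (\ref{upper}), we obtain (\ref{exact}).
\end{proof}

\begin{proof}{ of Proposition~\ref{rev}}
We use twice the following fact. If $S$ is a bounded self-adjoint operator and $\langle f,S^{2n}f\rangle=O(\kappa^{2n})$, then the spectral measure of $f$ is carried by $[-\kappa,\kappa]$, so that
\begin{equation}\label{spec}
\langle f,Sf\rangle\le\kappa\,\langle f,f\rangle .
\end{equation}
For a measure $J$ on $\X^2$, let $J^*$ be its image under $(x,y)\mapsto(y,x)$. Take $J(dx,dy):=\pi_Q(dx)P(x,dy)$. It lies within total variation $\pi_Q(V)\|Q-P\|_{0,1}$ of the symmetric measure $\pi_Q(dx)Q(x,dy)$. Hence it suffices to prove that
\begin{equation}\label{goal}
\tv{J-J^*}\ge(1-\kappa)\,\tv{\pi_Q-\pi}.
\end{equation}
Write $\pi_Q=H\pi+\nu$, where $H\geq0$ and the measure $\nu\geq0$ is carried by a set $Z$ with $\pi(Z)=0$. Set $J_0(dx,dy):=\pi(dx)P(x,dy)$ and $J_1(dx,dy):=\nu(dx)P(x,dy)$. The measure $J_0$ is symmetric and is carried by $Z^c\times Z^c$, a set which is null for $J_1$ and $J_1^*$. Thus
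\begin{equation}\label{two}
\tv{J-J^*}=\int|H(x)-H(y)|\,J_0(dx,dy)+\tv{J_1-J_1^*}.
\end{equation}

For the first term we use the level-set argument from the theory of Cheeger's inequality \cite{LS}. Let $B\in\mathcal X$. By (\ref{VG}), we can apply (\ref{spec}) to $P$ on $\mathbb L^2(\pi)$ with $f=1_B-\pi(B)$. This gives $J_0(B\times B^c)=\langle f,(I-P)f\rangle\ge(1-\kappa)\pi(B)\pi(B^c)$. With $B_s:=\{H>s\}$, the first term in (\ref{two}) is then
\[
2\int_0^\infty J_0(B_s\times B_s^c)\,ds\ge(1-\kappa)\iint|H(x)-H(y)|\,\pi(dx)\pi(dy)\ge(1-\kappa)\,\pi\big(|H-\pi(H)|\big).
\]

For the second term, consider the infimum $J_2:=J_1\wedge J_1^*$. It is symmetric, and it has a density $q:\X^2\to[0,1]$ with respect to $J_1$ which vanishes outside $Z\times Z$. Both marginals of $J_2$ are at most $\nu$. So the kernel $S(x,dy):=q(x,y)P(x,dy)$ defines a self-adjoint contraction of $\mathbb L^2(\nu)$. For $n\ge1$, (\ref{VG}) and $\pi(Z)=0$ give $S^n1_\X\le P^n1_Z\le c\kappa^nV$. Since $\nu(V)<\infty$, we can apply (\ref{spec}) with $f=1_\X$, and we get $J_2(\X^2)\le\kappa\,\nu(\X)$. Therefore
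\[
\tv{J_1-J_1^*}=2\big(\nu(\X)-J_2(\X^2)\big)\ge2(1-\kappa)\,\nu(\X).
\]
Finally $\pi(H)=1-\nu(\X)$, so that $\tv{\pi_Q-\pi}=\pi(|H-1|)+\nu(\X)\le\pi(|H-\pi(H)|)+2\nu(\X)$. This proves (\ref{goal}).
\end{proof}

\end{document}
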